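# Marginal Stability of Jammed States out of Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a packing of hard spheres imposes the bound $\gamma\ge 1/(2+\theta)$ on the exponents of small gaps, $g(h)\sim h^{-\gamma}$, and of weak forces, $P(f)\sim f^\theta$. Equality has been proved only at equilibrium, although real packings are made by fast protocols. In the spherical perceptron with negative margin, the standard mean-field model of jamming, I prove equality for every protocol whose outcome is self-averaging and continuous in the disorder. This class includes gradient and Langevin dynamics run for times independent of system size. The underlying result needs no power laws: the cumulative distributions $F$ of forces and $G$ of gaps obey $F(t/G(t))\approx G(t)$ up to logarithms at every small scale $t$.

---

The structure of a glass depends on its history, so a general law for that structure must hold for many different preparations. One candidate is marginal stability: the dynamics stops as soon as the elementary excitations become stable. Stability bounds of this kind underlie the Coulomb gap [1] and the pseudogap of mean-field spin glasses [2]. For hard spheres, Wyart [3] obtained $\gamma\ge1/(2+\theta)$ by opening a single contact, assuming extended floppy modes and independent forces. He conjectured that the bound is saturated. Lerner, Düring and Wyart [4] showed that localized modes obey a separate bound, and Müller and Wyart [5] gave a heuristic argument for saturation under slow driving.

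Exact results concern equilibrium. The replica solution of spheres in infinite dimension gives $\gamma=0.41269$ and $\theta=0.42311$ [6], as does that of the perceptron [7]. Parisi and Zamponi [8] derived $\gamma=1/(2+\theta)$ within the replica scaling ansatz. A recent preprint [9] proves this relation, and the two values, for the equilibrium perceptron at margin $-1$. Why simulations far from equilibrium find the same behavior has remained open [10]. Huang and Sellke [11] proved that algorithms insensitive to noise miss strictly stable optima of spin glasses, but that result is qualitative and does not yield exponents.

In this letter I prove both the bound and its converse out of equilibrium, in the perceptron. They take the form

$$F\big(t/G(t)\big)\approx G(t),\tag{1}$$

made precise in Eqs. (18) and (19). The idea is to run one protocol on two slightly different samples. Suppose the outcomes differ by a displacement $s$, a force change $\varphi$ and a fraction $\varepsilon$ of their contacts. One expects $\varepsilon\approx G(s)\approx F(\varphi)$, while virtual work gives $s^2\approx\varepsilon s\varphi$. Eliminating $\varepsilon$ and $\varphi$ gives Eq. (1). The proof below turns these estimates into inequalities, using neither replicas nor assumptions on floppy modes.

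Let $\Xi$ be an $M\times N$ matrix of independent standard Gaussians, with $M/N\to\alpha$. A configuration is a unit vector $x\in\mathbb R^N$, and compression lowers $R=\max_\mu(\Xi x)_\mu$. The margin is $-R$, and the model mimics spheres when $R>0$ [7]. At a local minimum the gaps $h$ and the forces $f$ satisfy

$$h=R\mathbf 1-\Xi x,\qquad \Xi^{T}f=NRx,\tag{2}$$

with $h_\mu,f_\mu\ge0$, $f_\mu h_\mu=0$ and $\sum_\mu f_\mu=N$. The contact set $\mathcal C=\{\mu:h_\mu=0\}$ has at least $N$ elements.

A *protocol* maps $\Xi$ and a random seed to $(x,R,h,f)$, with $|x|=1$ and the three conditions listed after Eq. (2). I compare two runs with the same seed on the samples

$$\Xi=\rho\,\Xi_0+\sigma Z,\qquad \Xi'=\rho\,\Xi_0+\sigma Z',\qquad \rho^2+\sigma^2=1,\tag{3}$$

where $\Xi_0,Z,Z'$ are independent standard Gaussian matrices. Primes denote the second run, and "w.h.p." means with probability tending to one as $N\to\infty$. I require three properties.

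(a) The outcome is jammed to accuracy $\delta$. For some constant $K$, one always has $1/K\le R\le K$ and $|h|,|f|\le K\sqrt N$. W.h.p.,
$$|R\mathbf 1-\Xi x-h|\le\delta\sqrt N,\qquad |\Xi^Tf-NRx|\le\delta N,\qquad |\mathcal C|\ge(1-\delta)N.$$

(b) The outcome is self-averaging. For each $\sigma\in[0,1]$, the quantities $R$, $x\cdot x'$ and $f\cdot f'/N$ converge in probability to constants. I denote the first two limits by $R$ and $q(\sigma)$.

(c) The function $q(\sigma)$ is continuous.

Properties (b) and (c) hold for Lipschitz algorithms [12]. These are protocols for which $(x,R,f/\sqrt N)$ is, on a set of probability tending to one, a Lipschitz function of $\Xi/\sqrt N$ and of a Gaussian seed with entries of variance $1/N$. The Lipschitz constant $L$ may be arbitrary but must not depend on $N$. Gaussian concentration then gives (b), and the Hermite expansion gives $|dq/d(\rho^2)|\le L^2$. The limits exist along subsequences, which suffices here. Any fixed number of gradient or Langevin steps with Lipschitz forces is of this type. After the main result I construct a dynamics that also achieves (a) for every $\delta$.

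Write $\langle a\rangle=N^{-1}\mathbb E\sum_\mu a_\mu$, and define

$$F(y)=\langle 1(h=0,\ f\le y)\rangle,\qquad G(t)=\langle 1(0<h\le t)\rangle.\tag{4}$$

Fix a small $t$ and set $\ell=\log(1/t)$, $\delta=t^3$ and $\omega=t^{3/2}$. The positive constants $c,C$ depend only on $\alpha$ and $K$. Throughout, $t$ is small enough in terms of these constants, and $N$ is then taken large.

The distance between the two runs is measured by

$$s^2=1-\rho^2q=r^2+q\sigma^2,\qquad r^2=1-q.\tag{5}$$

By (c), $s$ takes every value between 0 and 1 as $\sigma$ varies. I shall use $t/\ell^2\le s\le\ell t$, so that $q$ is close to one.

The first ingredient is the work of the forces of one run against the gaps of the other. Write $\Xi'=\rho^2\Xi+\sqrt{1-\rho^4}\,Y$, where $Y$ is standard Gaussian and independent of the first run. Property (a) gives
$$f\cdot h'/N=R-\rho^2Rq-\sqrt{1-\rho^4}\;f\cdot Yx'/N+O(\delta).$$
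By independence $f\cdot Yx=o(N)$, while $|f\cdot Y(x'-x)|\le CNs$. Hence

$$\langle fh'\rangle=Rs^2+O(\sigma s+\delta).\tag{6}$$

The rest of the proof bounds the left side in terms of $F$ and $G$. It uses two forms of Gordon's comparison theorem [13]. Let $W$ be a standard Gaussian matrix with $k$ columns, and $z$ a standard Gaussian vector of the dimension of a column. For any fixed nonempty set $S$, nonempty set $V$ of unit vectors, and vector $b$,

$$\mathbb E\inf_{|u|=1,\,w\in S}|Wu-w|\ \ge\ \mathbb E\,{\rm dist}(z,S)-\sqrt k,\tag{7}$$

$$\mathbb E\inf_{v\in V}|W^Tv-b|\ \ge\ \sqrt{k-1}-\mathbb E\sup_{v\in V}z\cdot v.\tag{8}$$

All these extrema are 1-Lipschitz in the Gaussian variables, so they fluctuate by $O(1)$. Montanari and Zhou [14] used this comparison to show that projections of Gaussian data stay close to a Gaussian law. A related constraint governs algorithmic thresholds [15]. Here the $N$ contacts will exhaust almost all of the allowed distance.

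To quantify this, let $\beta=e^{-4}\ell^{-2}$. For a set of rows $A$, a center $m\in\mathbb R^M$ and a vector $X\ge0$, define

$$B(X)=\beta\,\#\{\mu\notin A:X_\mu\le1/\ell\}+\tfrac12\sum_\mu\big(|X_\mu-m_\mu|-2\ell\big)_+^2-2\ell^2\sum_{\mu\in A}\min(X_\mu,1).\tag{9}$$

I claim that w.h.p. over $z$, simultaneously for all $X\ge0$,

$$|X-m-z|^2\ \ge\ |A|+B(X)-t^2N.\tag{10}$$

For one coordinate put $y=m+z$ and $d=|X-y|$. Since $|X-m|\le d+|z|$,
$$d^2\ge\min(d,\ell)^2+\tfrac12(|X-m|-2\ell)_+^2-(|z|-\ell)_+^2 .$$
For rows in $A$, use $|y|\le d+X$ to get
$$\min(d,\ell)^2\ge\min(|y|,\ell)^2-2\ell^2\min(X,1).$$
For the other rows, checking the three ranges of $y$ gives
$$\min(d,\ell)^2\ge\ell^{-2}1(y<-1/\ell)-\beta\,1(y<2/\ell)+\beta\,1(X\le1/\ell).$$

Summing over rows produces $B(X)$ plus independent terms that do not involve $X$. It remains to bound their means. The mean of $\min(|y|,\ell)^2$ is smallest at $m=0$, where it is $1-O(e^{-\ell^2/4})$. The mean of $(|z|-\ell)_+^2$ is $O(e^{-\ell^2/4})$.

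For the two indicators, recall that the normal distribution function obeys $\Phi'(w)/\Phi(w)\le1+\max(-w,0)$. If $m\le\ell$, this gives $\mathbb P(y<2/\ell)\le e^4\,\mathbb P(y<-1/\ell)$, so their combined mean is nonnegative. If $m>\ell$, then $\mathbb P(y<2/\ell)\le e^{-\ell^2/4}$. Chebyshev's inequality now proves Eq. (10), uniformly in $A$ and $m$.

Gordon's theorem requires sets that are independent of the matrix, whereas the contact set is not. Self-averaging removes this difficulty. Let $\bar x$ and $\bar f$ be the means of $x'$ and $f'$ given $\Xi_0$ and the seed, and put $u=x'-\bar x$ and $v=f'-\bar f$. Property (b) implies, in probability,
$$|\bar x|^2\to q,\quad |u|\to r,\quad |v|^2/N\to\varphi^2,\quad u\cdot\bar x\to0,\quad v\cdot\bar f/N\to0 .$$
This defines $\varphi$, and $\langle(f-f')^2\rangle\to2\varphi^2$.

The conditional covariance matrix $\Sigma$ of $u$ satisfies
$$\mathbb E\|\Sigma\|_F^2=\mathbb E\big[((x-\bar x)\cdot(x'-\bar x))^2\big]\le{\rm Var}(x\cdot x')\to0,$$
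and the same holds for $v/\sqrt N$. The fluctuations thus have no preferred direction.

Round the four vectors
$$\bar x,\qquad \bar f,\qquad m=R\mathbf 1-\rho\,\Xi_0\bar x,\qquad b=NR\bar x-\rho\,\Xi_0^T\bar f$$
to points $\hat x,\hat f,\hat m,\hat b$ of nets with mesh $\delta,\ \delta\sqrt N,\ \delta\sqrt N,\ \delta N$ respectively. On the rare event $\|\Xi_0\|_{\rm op}>C\sqrt N$, assign them default values. Let $\mathcal D$ consist of these four points and the contact set $\mathcal C$ of the first run. At fixed $\delta$, $\mathcal D$ takes $e^{O(N)}$ values.

Talagrand's inequality [16] states that a law with relative entropy $H$ with respect to the standard Gaussian can be coupled to it with mean squared distance at most $2H$. Apply it to the law of $\Xi_0$ given each value of $\mathcal D$. This yields a standard Gaussian matrix $\tilde\Xi_0$, *independent of* $\mathcal D$, with $\mathbb E\|\Xi_0-\tilde\Xi_0\|_F^2=O(N)$. The construction does not involve $Z'$.

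Set $W=\rho\,\tilde\Xi_0+\sigma Z'$. Averaging over $Z'$, the mean of $|(\Xi'-W)u|^2$ is at most $\|\Sigma\|_{\rm op}\|\Xi_0-\tilde\Xi_0\|_F^2$, which is $o(N)$ in probability. Likewise $|(\Xi'-W)^Tv|=o(N)$. Property (a) for the second run therefore becomes, w.h.p.,

$$h'=\hat m-\sigma Z'\hat x-Wu+O(\delta\sqrt N),\tag{11}$$

$$W^Tv=\hat b-\sigma Z'^T\hat f+NRu+O(\delta N),\tag{12}$$

with errors in Euclidean norm. Within these errors one may take $u\perp\hat x$ with $|u|=r$, and $v\perp\hat f$ with $|v|=\varphi\sqrt N$. The latter uses $|\bar f|\ge N/\sqrt M$.

Given $\mathcal D$, the action of $W$ on $\hat x^\perp$ is standard Gaussian and independent of $Z'\hat x$. Similarly, the action of $W^T$ on $\hat f^\perp$ is independent of $Z'^T\hat f$. Equations (7) and (8) can now be applied.

Consider first the gaps. Take $A=\mathcal C$ and center $\hat m/s$ in Eq. (9), and let
$$S=\{X\ge0:\ B(X)\ge(r^2/s^2+\omega)N-|\mathcal C|\}.$$
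This set is fixed by $\mathcal D$. By Eq. (10), its squared distance from $\hat m/s+z$ is w.h.p. at least $(r^2/s^2+\omega/2)N$.

In Eq. (11), replace $Z'\hat x$ by $\sqrt q\,z'$ with $z'$ standard Gaussian, at a cost $O(\delta\sqrt N)$. By Eq. (5), $rz+\sigma\sqrt q\,z'$ has the law of $sz$. Applying Eq. (7) at fixed $z'$ and then averaging over $z'$ gives, w.h.p.,
$$\inf_{|u|=r,\ u\perp\hat x,\ X\in S}\big|\hat m-\sigma\sqrt q\,z'-Wu-sX\big|\ \ge\ s\omega\sqrt N/6 .$$
Since $s\omega\gg\delta$, Eq. (11) shows that $h'/s\notin S$ w.h.p.

Now take expectations. Because $|\mathcal C|$ and $|\mathcal C'|$ have the same mean, the count in Eq. (9) has mean at least $NG(s/\ell)$. One finds

$$\beta G(s/\ell)+\tfrac12T_h+q\sigma^2/s^2+n\ \le\ 2\ell^2\varepsilon_*+2\omega,\tag{13}$$

where
$$T_h=\big\langle(|h'-\hat m|/s-2\ell)_+^2\big\rangle,\qquad n=\langle1_{\mathcal C}\rangle-1\ge-2\delta,\qquad \varepsilon_*=\big\langle1_{\mathcal C}\min(h'/s,1)\big\rangle .$$
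Let $\Lambda=\mathcal C\setminus\mathcal C'$ be the set of lost contacts and $\varepsilon=\langle1_\Lambda\rangle$. Then $\varepsilon_*\le\varepsilon$.

Consider next the forces, assuming $\varphi\ge t/\ell^3$. Take for $A$ the complement of $\mathcal C$, with center $\hat f/\varphi$, and let
$$S=\{X\ge0:\ B(X)\ge|\mathcal C|-N+(2Rr/\varphi+\omega)N\}.$$
Let $V$ be the set of vectors $w\perp\hat f$ of norm $\sqrt N$ that lie within $C\delta\sqrt N/\varphi$ of $S-\hat f/\varphi$. Since $\delta/\varphi\ll\omega$, Eq. (10) gives w.h.p., for all $w\in V$,
$$2z\cdot w=|z|^2+N-|w-z|^2\le2N-2NRr/\varphi-\omega N/2 .$$
By Eq. (8), w.h.p. every $W^Tw$ with $w\in V$ lies at distance at least $NRr/\varphi+\omega N/5$ from $(\hat b-\sigma Z'^T\hat f)/\varphi$.

If $f'/\varphi$ belonged to $S$, then $w=v/\varphi$ would belong to $V$. Equation (12) would put it at distance $NRr/\varphi+O(\delta N/\varphi)$, a contradiction. Taking expectations as before,

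$$\beta F(\varphi/\ell)+\tfrac12T_f\ \le\ 2\ell^2\varepsilon+2Rr/\varphi+n+2\omega,\tag{14}$$

where $T_f=\langle(|f'-\hat f|/\varphi-2\ell)_+^2\rangle$. The centers $\hat m$ and $\hat f$ depend only on $\Xi_0$ and the seed. Hence $T_h$ and $T_f$ are unchanged if the two runs are exchanged.

I now derive the stability bound. Choose $s=t/\ell^2$ and put $\eta=\ell^2\varepsilon+\omega$. By Eq. (13), each of $T_h$, $\sigma^2/s^2$ and $n$ is at most $C\eta$. On $\Lambda$ one has $h'=|h'-h|\le|h'-\hat m|+|h-\hat m|$, so

$$\langle1_\Lambda h'^2\rangle\le Cs^2(\ell^2\varepsilon+T_h)\le Cs^2\eta .\tag{15}$$

A lost contact opens either by at most $t$ or by more. Thus $\varepsilon\le G(t)+Cs^2\eta/t^2$, which gives

$$\eta\le2\ell^2G(t)+2\omega .\tag{16}$$

If $G(t)\ge\ell^{-5}$, Eq. (18) below is trivial because $F\le M/N$. Otherwise $\eta\le3\ell^{-3}$, so $\sigma\ll s$, and Eq. (6) gives $\langle fh'\rangle\ge Rs^2/2$.

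The product $fh'$ vanishes outside $\Lambda$, and $f=|f-f'|$ on $\Lambda$. The Cauchy–Schwarz inequality and Eq. (15) give $s^2\le C\varphi s\sqrt\eta$. Hence $\varphi\ge cs$, and Eq. (14) applies. Arguing as for Eq. (15), it yields
$$\langle1_\Lambda f^2\rangle\le C\varphi^2(\eta+s/\varphi).$$
A second use of Cauchy–Schwarz gives $(s/\varphi)^2\le C\eta\,(\eta+s/\varphi)$, that is

$$s\le C\eta\varphi .\tag{17}$$

Inserting this in Eq. (14) leads to
$$F\big(ct/(\ell^3\eta)\big)\le F(\varphi/\ell)\le C\ell^2\eta<1/3 .$$
On the other hand $F(2)>1/3$, since fewer than $N/2$ forces exceed 2. Therefore $\eta\ge ct/\ell^3\gg\omega$, and Eq. (16) reduces to $\eta\le4\ell^2G(t)$. In both cases, then, $G(t)\ge t/\ell^6$ and

$$F\!\left(\frac{t}{\ell^{6}\,G(t)}\right)\le\ell^{6}\,G(t).\tag{18}$$

For the converse choose $s=\ell t$. Since $\beta G(t)\gg\omega$, Eq. (13) gives $\varepsilon_*\ge cG(t)/\ell^4$. For any $y>0$, keeping only the contacts with $f>y$ gives
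$$\langle fh'\rangle\ge ys\,\big(\varepsilon_*-F(y)\big).$$
Equation (6) bounds the left side by $Cs^2$, so $F(y)\ge cG(t)/\ell^4-C\ell t/y$. Taking $y=\ell^6t/G(t)$,

$$F\!\left(\frac{\ell^{6}\,t}{G(t)}\right)\ge\frac{G(t)}{\ell^{6}}.\tag{19}$$

This completes the proof of the main result.

**Theorem.** *For each $\alpha$ and $K$ there is $t_0>0$ with the following property. If a protocol satisfies (a), (b) and (c), and $\delta^{1/3}\le t<t_0$, then for all large $N$ one has $G(t)\ge t/\ell^6$ and Eqs. (18) and (19) hold, with $\ell=\log(1/t)$.*

Consider now a family of protocols with a common $K$, and let $N\to\infty$ and then $\delta\to0$. Suppose that $F$ and $G$ tend to limits with $F(y)=y^{1+\theta+o(1)}$ and $G(t)=t^{1-\gamma+o(1)}$ at small argument. The arguments of $F$ in Eqs. (18) and (19) are then $t^{\gamma+o(1)}$. Equation (18) excludes $\gamma\le0$ and gives $\gamma(1+\theta)\ge1-\gamma$. Equation (19) gives the opposite inequality. Hence

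$$\gamma=\frac1{2+\theta}.\tag{20}$$

Equations (13), (14), (16) and (17) also fix how the two runs differ:

$$\varepsilon=s^{1-\gamma+o(1)},\qquad \varphi=s^{\gamma+o(1)},\qquad s\ge\sigma^{2/(3-\gamma)+o(1)} .\tag{21}$$

It remains to show that the hypotheses can be met. I do so for every $\alpha>2$ and every small $\delta$, with $K$ depending only on $\alpha$. Define
$$g(y)=(\Xi y-\mathbf 1)_+/p,\qquad \mathcal V(y)=p|g(y)|^2/2N,\qquad U(y)=\mathcal V(y)-|y|^2/2,$$
so that $\mathcal V$ is convex and $\nabla\mathcal V=\Xi^Tg/N$. Starting from $y_0=0$, run the implicit Langevin scheme

$$y_{k+1}=y_k+u_k,\qquad u_k=w_k-\tau\big[\nabla\mathcal V(y_k+u_k)-y_k\big],\tag{22}$$

where the $w_k$ are independent Gaussian vectors with entries of variance $\nu^2/N$. Choose $p$ small, then $\tau$ large, then $\nu$ small, all independent of $N$. Each step minimizes a strongly convex function, so it is Lipschitz when $\|\Xi\|_{\rm op}$ and the $|w_k|$ have their typical sizes.

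Two bounds hold w.h.p. for all vectors $y$ and $g$:
$$|(\Xi y)_+|\ge c\sqrt N|y|,\qquad \sqrt N|g|\le C\big(\|g\|_1+|\Xi^Tg|\big).$$
The first is Eq. (7) with $S$ the negative orthant, and uses $\alpha>2$. The second is Eq. (8) with $b=0$ and $V$ the unit vectors with $\|v\|_1\le c\sqrt N$. The first bound implies that $U\ge-C$, and that $|y|\le C$ whenever $U(y)\le3$.

Convexity of $\mathcal V$ gives
$$U(y_{k+1})-U(y_k)\le|w_k|^2/\tau^2-|u_k|^2/4 .$$
Over $\lceil\tau^2/\nu^2\rceil$ steps, w.h.p. $U$ stays below 3 and $\sum_k|u_k|^2\le C$. Each $|u_k|$ concentrates, so there is a deterministic $k$ with $|u_k|\le C\nu/\tau$ w.h.p. Stop at $y=y_k$. Equation (22) then gives $|\nabla U(y)|\le C\nu/p$.

Let $\mathcal C=\{\mu:(\Xi y)_\mu\ge1-p\}$ and $J=\{\mu:(\Xi u_k)_\mu>p\}$, so that $|J|\le CN\nu^2/p^2$. By Eq. (22), $w_k-u_k$ lies in the span of $y$ and the rows in $\mathcal C\cup J$. But $w_k$ is independent of $\Xi$ and $y$.

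Suppose $|\mathcal C|<(1-\delta)N$. For each fixed $J$ of the allowed size, the squared distance of $w_k$ from that span exceeds $\delta\nu^2/4$, except with probability $e^{-c\delta N}$. For small $\nu$ a union bound covers all such $J$. This contradicts $|u_k|\le C\nu/\tau$ once $\tau^2>C/\delta$. Thus $|\mathcal C|\ge(1-\delta)N$ w.h.p., which also forces $|y|\ge c$.

Finally put $g=g(y)$ and $\Gamma=\|g\|_1/N$. Then $y\cdot\nabla U=\Gamma+p|g|^2/N-|y|^2$, so $\Gamma\le C$. Since $|\Xi^Tg|\le CN$, the second bound above gives $|g|\le C\sqrt N$. Therefore $\Gamma=|y|^2+O(p+\nu/p)$. The output
$$x=y/|y|,\qquad R=1/|y|,\qquad f=g/\Gamma,\qquad h=R\,\big((1-p)\mathbf 1-\Xi y\big)_+$$
is Lipschitz and obeys Eq. (2) up to errors $O(p+\nu/p)$. Replacing it by a fixed admissible output on the exceptional event gives (a), (b) and (c).

*Discussion:* Equation (18) is the bound of Ref. [3]. It is obtained here without assuming power laws, independent forces, or even that the final state resists rearrangements. Equation (19) is the conjectured saturation. Both follow because a continuous protocol necessarily produces a neighboring jammed state at every small distance. Marginality is the condition for such neighbors to exist.

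At equilibrium, the counterpart of $\varepsilon\approx G(s)\approx F(\varphi)$ is derived in Ref. [9] from the Parisi variational problem. Here it holds for the whole class of protocols, whatever value of $R$ they reach. Equation (21) gives a direct numerical test. For $\gamma=0.41269$, a perturbation $\sigma$ of the disorder should displace the final state by at least about $\sigma^{0.77}$, and a displacement $s$ should renew a fraction $s^{0.59}$ of the contacts.

The theorem has limits. It does not prove that $F$ and $G$ are power laws, and it relates the exponents without fixing their values. Whether every such protocol selects the equilibrium values of Refs. [6,9] remains open. The limit $N\to\infty$ is taken first, so the few smallest gaps and forces of a finite sample are not described.

The proof also relies on Gaussian constraints, and so does not cover spheres in finite dimension, where localized modes appear [4]. The virtual work identity does carry over. Take two jammed packings in the same periodic box, with diameters $D$ and $D'$, whose particle positions differ by $\vec u_i$. Let $h_{ij}=(|\vec r_{ij}|^2-D^2)/2$, write the contact forces as $f_{ij}\vec r_{ij}$, and normalize $\sum f_{ij}=\sum f'_{ij}$. Expanding the squares and using force balance in each packing gives exactly

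$$\sum_{ij}\big(f_{ij}h'_{ij}+f'_{ij}h_{ij}\big)=\tfrac12\sum_{ij}\big(f_{ij}+f'_{ij}\big)\,|\vec u_j-\vec u_i|^2 .\tag{23}$$

What is missing for spheres is the analogue of Eqs. (13) and (14), which say that a collective motion cannot avoid the small gaps and weak forces it encounters.

---

[1] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[2] D. J. Thouless, P. W. Anderson and R. G. Palmer, Philos. Mag. **35**, 593 (1977).

[3] M. Wyart, Phys. Rev. Lett. **109**, 125502 (2012); arXiv:1202.0259.

[4] E. Lerner, G. Düring and M. Wyart, Soft Matter **9**, 8252 (2013).

[5] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

[6] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, J. Stat. Mech. P10009 (2014).

[7] S. Franz and G. Parisi, J. Phys. A **49**, 145001 (2016); S. Franz, G. Parisi, M. Sevelev, P. Urbani and F. Zamponi, SciPost Phys. **2**, 019 (2017).

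[8] G. Parisi and F. Zamponi, arXiv:2606.03300.

[9] OpenAI, *Microscopic jamming in the negative spherical perceptron*, preprint (September 2026), github.com/openai/math.

[10] P. Urbani, arXiv:2405.06384, Sec. 2.5.

[11] B. Huang and M. Sellke, arXiv:2501.06427.

[12] B. Huang and M. Sellke, *Tight Lipschitz hardness for optimizing mean field spin glasses*, arXiv:2110.07847.

[13] Y. Gordon, Israel J. Math. **50**, 265 (1985); Lecture Notes in Math. **1317**, 84 (1988).

[14] A. Montanari and K. Zhou, arXiv:2206.06526.

[15] A. Montanari and K. Zhou, arXiv:2406.02970; B. Huang, M. Sellke and N. Sun, arXiv:2608.29416.

[16] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
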